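\documentclass{amsart}
\usepackage{amssymb}
\newenvironment{proclaim}[1]{\par\medskip\noindent{\bf #1.}\it}{\par\smallskip}
\newenvironment{demo}[1]{\par\smallskip\noindent{\bf #1.}}{\par\smallskip}
\newcommand{\on}{\operatorname}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Vanishing and positive distance on spaces of plane curves]
{Short proofs of vanishing and positive distance on spaces of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Michor and Mumford proved that the metric
$$G^A_c(h,k)=\int_{S^1}(1+A\kappa_c^2)\langle h,k\rangle\,|c_\theta|\,d\theta$$
induces the zero distance on unparametrized immersed plane curves if $A=0$,
and a distance which separates points if $A>0$. We give a short proof of each
statement. For $A=0$ we let the points of the curve perform a given motion
with different delays, and apply the inequality $x^2+y^2\ge2xy$. For $A>0$ we
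show that passing to constant speed is a locally Lipschitz map into $L^2$
modulo a compact group. The same arguments produce short paths of embedded
curves and raise the exponent in the maximum distance bound of Michor and
Mumford from $1/2$ to $2/3$.
\end{abstract}

\maketitle

\section*{1. Introduction}

The aim of this paper is to see, with as little computation as possible, why
the $L^2$-metric cannot tell two shapes apart and why a curvature weight
repairs this. The shapes in question are the points of
$$B_i=\on{Imm}(S^1,\R^2)/\on{Diff}(S^1),$$
the smooth immersed closed curves up to reparametrization. The embedded ones
form a subset $B_e$. For a constant $A\ge0$, Michor and Mumford \cite{MM}
consider the invariant metric
$$G^A_c(h,k)=\int_{S^1}(1+A\kappa_c^2)\langle h,k\rangle\,|c_\theta|\,d\theta$$
and the distance $\on{dist}_A$ on $B_i$ obtained as the infimum of path
lengths. Their main result (\cite{MM}, 3.10 and 3.6) is the following
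dichotomy.

\begin{proclaim}{Theorem (Michor and Mumford)}
If $C_0,C_1\in B_i$ can be joined by a path, then $\on{dist}_0(C_0,C_1)=0$.
If $A>0$, then $\on{dist}_A(C_0,C_1)>0$ for all $C_0\ne C_1$ in $B_i$.
\end{proclaim}

We prove the first statement in 3.1 and the second in 4.1--4.3. Apart from
calculus, we need only the flow of a vector field on the circle.

The geometric reason for the vanishing was found in \cite{MM}: a steeply
corrugated curve moves almost tangentially. The proof there replaces a path
$c(t,\theta)$ by $c(\varphi(t,\theta),\theta)$, where a piecewise linear
function $\varphi$, given by four formulas, grows teeth and then removes them.
The length is summed tooth by tooth. The times when the teeth are flat and the
points where $c_t$ is small are estimated separately, and at the end $\varphi$
must be smoothed. The same construction is used in higher dimensions in
\cite{MM2} and \cite{H}, and it is the input for the treatment of parametrized
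curves in \cite{SWW}. Other sawtooth constructions appear in \cite{YM} and
\cite{S}. Closest to ours is that of Shah (\cite{S}, Lemma 3) for
length-weighted metrics. He grows small teeth, pushes them along the normals
of a fixed curve, and retracts them, estimating the three stages in turn.

We keep the idea of corrugating by a change of time, but use a shear of the
whole cylinder $\R\times S^1$:
$$e(t,\theta)=c(t+\sin N\theta,\ \theta).$$
If $c$ rests before and after its motion, then $e$ has the correct ends
automatically. It is smooth, and the slope of the shear does not depend on
$t$. So there are no stages to distinguish, and one pointwise inequality
bounds the speed at all times. In 3.2 we check that a shear of small amplitude
also preserves embeddedness.

For $A>0$, the bound on the swept area (\cite{MM}, 3.4; \cite{MM2}, 3.4)
separates embedded curves by comparing the regions they enclose. This
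comparison does not suffice in $B_i$, where different curves can define the
same current. The proof for $B_i$ (\cite{MM}, 3.5) follows individual points.
It uses the running minimum of $|c_\theta|$, two exceptional sets of
parameters, bounds for the lengths of their images, and finally the fact that
the Fr\'echet distance separates points of $B_i$. We use none of these.
Instead we parametrize each curve with constant speed, and observe that the
sliding which this forces is bounded by the curvature term of the metric. The
only freedom left in the parametrization is a compact group, and disjoint
compact subsets of $L^2$ are a positive distance apart.

This parametrization occurs in \cite{MM}, 3.8, where its continuity in time is
deduced from their 3.5. We estimate it directly, and in 4.4 we deduce a sharper form
of their 3.5 from it. Preston \cite{P} studied the $L^2$-metric on unit speed
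curves, whose distance is nondegenerate, and compared it with the metric of
Michor and Mumford by differentiating the reparametrization map. The
computation in 4.2 is of the same kind.

\section*{2. Paths of immersed curves}

\subsection*{2.1. Conventions}
Let $S^1=\R/2\pi\Z$ and $\R^2=\mathbb C$. A \emph{path} is a smooth map
$c:[t_0,t_1]\times S^1\to\R^2$ with $c_\theta\ne0$ everywhere. It \emph{joins}
the classes in $B_i$ of its first and last curves. Unless we say otherwise,
the time interval is $[0,1]$. The arc length element, unit normal, curvature
and normal velocity are
$$ds=|c_\theta|\,d\theta,\qquad n=\frac{ic_\theta}{|c_\theta|},\qquad
\kappa=\frac{\langle c_{\theta\theta},n\rangle}{|c_\theta|^2},\qquad
a=\langle c_t,n\rangle .$$
Only the normal velocity is measured in the quotient. Thus the \emph{speed}
$v\ge0$ and the \emph{length} $L$ of the path in $B_i$ are given by
\begin{equation}
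v(t)^2=\int_{S^1}(1+A\kappa^2)\,a^2\,ds
=\int_{S^1}(1+A\kappa^2)\frac{\det(c_t,c_\theta)^2}{|c_\theta|}\,d\theta,
\qquad L(c)=\int_{t_0}^{t_1}v\,dt.
\tag{1}
\end{equation}
The distance $\on{dist}_A(C_0,C_1)$ is the infimum of $L$ over the paths
joining $C_0$ and $C_1$, and is $\infty$ if there are none. (By the
Whitney--Graustein theorem \cite{W}, a path exists exactly when the rotation
degrees agree up to sign. We shall not use this.) The length is unchanged by a
smooth nondecreasing change of time. It is also unchanged by a time dependent
reparametrization of $S^1$, which only adds a tangential vector to $c_t$.

Formula (1) of 2.1 is cited elsewhere as 2.1.1, and so on.

\subsection*{2.2. Horizontal paths}
A path is \emph{horizontal} if $\langle c_t,c_\theta\rangle=0$, that is, if
$c_t=an$. We recall the following fact from \cite{MM}, 2.5, with its proof.

\begin{proclaim}{Lemma}
Every path becomes horizontal after a time dependent reparametrization of
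$S^1$ which is the identity at $t=0$.
\end{proclaim}

\begin{demo}{Proof}
Since $S^1$ is compact, the vector field
$\xi=-\langle c_t,c_\theta\rangle/|c_\theta|^2$ has a flow
$\varphi(t,\cdot)\in\on{Diff}(S^1)$, $0\le t\le1$, starting at the identity.
The velocity of $c(t,\varphi(t,\theta))$ is $c_t+\xi c_\theta$ evaluated at
$(t,\varphi(t,\theta))$, and this is normal to the curve.
\qed\end{demo}

\section*{3. The distance for $A=0$}

\subsection*{3.1. Delaying a path makes it short}
Throughout this section $A=0$.

\begin{proclaim}{Theorem}
Suppose that a path leads from the immersion $c_0$ to the immersion $c_1$.
Then there are paths of arbitrarily small length from $c_0$ to a
reparametrization of $c_1$.
\end{proclaim}

In the paths we construct, each point travels along its original normal
trajectory at its original pace. Only its time of departure is changed.

\begin{demo}{Proof}
Make the given path horizontal by 2.2. Compose it in time with a smooth
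nondecreasing function $\R\to[0,1]$ equal to $0$ for $t\le0$ and to $1$ for
$t\ge1$. We obtain a horizontal $c:\R\times S^1\to\R^2$ which rests for
$t\le0$ and for $t\ge1$. In particular $J=|c_t||c_\theta|$ has a finite
maximum $M$. For a positive integer $N$ let $\psi(\theta)=\sin N\theta$ and put
\begin{equation}
\boxed{\quad e(t,\theta)=c(t+\psi(\theta),\theta),\qquad -1\le t\le2.\quad}
\tag{1}
\end{equation}
Since $|\psi|\le1$, this starts at $c(0,\cdot)$ and ends at $c(1,\cdot)$.
Evaluating $J$ and the derivatives of $c$ at $(t+\psi(\theta),\theta)$, we have
$e_t=c_t$ and $e_\theta=c_\theta+\psi'c_t$. As $c_t\perp c_\theta$,
$$|\det(e_t,e_\theta)|=J,\qquad
|e_\theta|^2=|c_\theta|^2+\psi'^2|c_t|^2\ge2|\psi'|\,J .$$
In particular $|e_\theta|\ge|c_\theta|>0$, so $e$ is a path of immersions. By
2.1.1 its speed satisfies, for every $t$,
\begin{equation}
v(t)^2=\int_{S^1}\frac{J^2}{|e_\theta|}\,d\theta
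\le M^{3/2}\int_{S^1}\frac{d\theta}{\sqrt{2|\psi'|}}
=\frac{M^{3/2}}{\sqrt{2N}}\int_0^{2\pi}\frac{d\theta}{\sqrt{|\cos\theta|}} .
\tag{2}
\end{equation}
The last integral is finite because the zeros of the cosine are simple. Hence
$L(e)=O(N^{-1/4})$.
\qed\end{demo}

\subsection*{3.2. Short paths of embedded curves}
To get the vanishing of the intrinsic distance of $B_e$ as well, we must avoid
self-intersections. It is enough to make the delay small.

\begin{proclaim}{Proposition}
If the given path in 3.1 consists of embeddings, then the short paths can be
chosen to consist of embeddings.
\end{proclaim}

\begin{demo}{Proof}
Use $\psi(\theta)=N^{-2}\sin(N^3\theta)$ in 3.1.1. Then
$\psi'=N\cos(N^3\theta)$, so 3.1.2 holds unchanged. We show that every
$e(t,\cdot)$ is injective for large $N$. The curves $c(t,\cdot)$ form a
compact family of embeddings, so there is $m>0$ with
$$|c(t,\theta+h)-c(t,\theta)|\ge m|h|\qquad\text{for all }t,\theta
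\text{ and }|h|\le\pi .$$
Suppose that $e(t,\theta+h)=e(t,\theta)$ with $0<|h|\le\pi$. Putting
$r=t+\psi(\theta+h)$ and $\tau=\psi(\theta)-\psi(\theta+h)$, we have
$$c(r,\theta+h)=c(r+\tau,\theta),\qquad |\tau|\le N|h|,\qquad
|\tau|\le2N^{-2}.$$
The vector $z$ from $c(r,\theta)$ to this double point has the two Taylor
expansions
$$z=h\,c_\theta(r,\theta)+O(h^2),\qquad z=\tau\,c_t(r,\theta)+O(\tau^2),$$
with constants depending only on $c$. Their leading terms are orthogonal, and
$\tau^2\le2|h|/N$. Taking the scalar product of the two expansions gives
$$m^2h^2\le|z|^2=O\bigl(|h|\tau^2+h^2|\tau|\bigr)=O(h^2/N),$$
which is impossible for large $N$.
\qed\end{demo}

\section*{4. The distance for $A>0$}

\subsection*{4.1. Bounding the change of arc length}
Throughout this section $A>0$, and $c$ is a horizontal path with speed $v$ and
length $L$. Let $\ell=\ell(t)$ be the length of the curve $c(t,\cdot)$, and put
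$\ell_0=\ell(0)$. Differentiating $\langle c_t,c_\theta\rangle=0$ in $\theta$
gives
\begin{equation}
\partial_t|c_\theta|=\frac{\langle c_{t\theta},c_\theta\rangle}{|c_\theta|}
=-\frac{\langle c_t,c_{\theta\theta}\rangle}{|c_\theta|}=-\kappa a\,|c_\theta| .
\tag{1}
\end{equation}
So the length of any arc changes at a rate of at most
\begin{equation}
\int_{S^1}|\kappa a|\,ds\le\Bigl(\ell\int_{S^1}\kappa^2a^2\,ds\Bigr)^{1/2}
\le\sqrt{\ell/A}\;v .
\tag{2}
\end{equation}
For the whole curve this says $|\partial_t\sqrt\ell\,|\le v/(2\sqrt A)$.
Integration yields the Lipschitz bound of \cite{MM}, 3.3:
\begin{equation}
\bigl|\sqrt{\ell(t)}-\sqrt{\ell_0}\,\bigr|\le\frac{L}{2\sqrt A}.
\tag{3}
\end{equation}

\subsection*{4.2. Bounding the motion at constant speed}
Now parametrize each curve by the fraction of its length, counted from
$\theta=0$. That is, define $\gamma(t,u)$ for $u\in\R/\Z$ by
$$c(t,\theta)=\gamma(t,\sigma(t,\theta)),\qquad
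\sigma(t,\theta)=\frac1{\ell}\int_0^\theta ds .$$
Then $\gamma$ is smooth, $|\gamma_u|=\ell$ and $du=ds/\ell$. By the chain rule,
$\gamma_t=an-\sigma_t\gamma_u$. This splits $\gamma_t$ into the normal motion
and a sliding of size $\ell|\sigma_t|$ along the curve. For
$0\le\theta\le2\pi$, formula 4.1.1 gives
$$\ell\sigma_t=-(1-\sigma)\int_0^\theta\kappa a\,ds
+\sigma\int_\theta^{2\pi}\kappa a\,ds,$$
and since $0\le\sigma\le1$ we get
\begin{equation}
\ell|\sigma_t|\le\int_{S^1}|\kappa a|\,ds .
\tag{1}
\end{equation}
Write $\|\cdot\|$ for the norm of $L^2(\R/\Z,\R^2)$, and put
$f(\ell)=\max(1/\sqrt\ell,\sqrt{\ell/A})$. By (1) and 4.1.2,
$$\|\gamma_t\|^2=\int_{S^1}(a^2+\ell^2\sigma_t^2)\,\frac{ds}{\ell}
\le\frac1\ell\int_{S^1}a^2\,ds+\ell\int_{S^1}\kappa^2a^2\,ds
\le f(\ell)^2v^2 .$$
The norm on the left does not depend on the curve, so we may take square roots
and integrate in $t$:

\begin{proclaim}{Mean square bound}
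The constant speed parametrizations of the two end curves satisfy
\begin{equation}
\boxed{\quad\|\gamma(1,\cdot)-\gamma(0,\cdot)\|\le L\,\max_tf(\ell(t)).\quad}
\tag{2}
\end{equation}
\end{proclaim}

\subsection*{4.3. The distance separates points of $B_i$}
For $C\in B_i$ let $P(C)\subset L^2(\R/\Z,\R^2)$ be the set of its constant
speed parametrizations. If $p$ is one of them, then they are exactly the maps
$u\mapsto p(b\pm u)$ with $b\in\R/\Z$. So $P(C)$ is a continuous image of two
circles and is compact. For $C_0\ne C_1$ the sets $P(C_0)$ and $P(C_1)$ are
disjoint, hence their $L^2$-distance $\rho(C_0,C_1)$ is positive.

\begin{proclaim}{Theorem}
Let $A>0$, let $C_0\ne C_1$ in $B_i$, and let $\ell_0$ be the length of $C_0$.
Then
$$\on{dist}_A(C_0,C_1)\ge
\min\Bigl(\sqrt{A\ell_0},\ \frac{\rho(C_0,C_1)}{2f(\ell_0)}\Bigr)>0 .$$
\end{proclaim}

\begin{demo}{Proof}
Consider a path from $C_0$ to $C_1$ of length $L\le\sqrt{A\ell_0}$. By 2.2 we
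may take it horizontal. By 4.1.3 we have
$\frac12\le\sqrt{\ell(t)/\ell_0}\le\frac32$, so $f(\ell(t))\le2f(\ell_0)$ for
all $t$. Since $\gamma(j,\cdot)\in P(C_j)$ for $j=0,1$, the bound 4.2.2 gives
$\rho(C_0,C_1)\le2f(\ell_0)L$.
\qed\end{demo}

This completes the proof of the theorem in the introduction.

\subsection*{4.4. Bounding the displacement of single points}
Michor and Mumford obtain positivity from a uniform estimate. We finish by
showing that nothing has been lost by working in $L^2$.

Let $w=\gamma(1,\cdot)-\gamma(0,\cdot)$, let $\delta$ be the right hand side of
4.2.2, and let $\ell_{\max}=\max_t\ell(t)$. Then $\min|w|\le\|w\|\le\delta$ and
$|w'|\le2\ell_{\max}$. On a circle, the oscillation of a function is at most
half of its total variation. Applying this to $|w|^3$, we get
\begin{equation}
\max|w|^3\le\min|w|^3+\frac32\int_0^1|w|^2|w'|\,du
\le\delta^3+3\ell_{\max}\delta^2 .
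\tag{1}
\end{equation}
In particular $\max|w|\le2\max(\delta,\sqrt{\ell_{\max}\delta})$. This is the
estimate of \cite{MM}, 3.7, with the constant $2$ in place of $50$. For short
paths we can also return to the horizontal parametrization.

\begin{proclaim}{Corollary}
Let $c$ be a horizontal path of length $L$, and suppose that
$$x:=\frac{L\,f(\ell_0)}{\ell_0}
=L\max\bigl(\ell_0^{-3/2},(A\ell_0)^{-1/2}\bigr)\le\frac14 .$$
Then $\max_\theta|c(1,\theta)-c(0,\theta)|\le3\ell_0\,x^{2/3}$.
\end{proclaim}

\begin{demo}{Proof}
By 4.1.3 we have $\frac78\le\sqrt{\ell(t)/\ell_0}\le\frac98$. Hence
$\delta\le\frac87\ell_0x\le\frac27\ell_0$, and (1) gives
$$\max|w|^3\le\tfrac{64}{49}\bigl(\tfrac27+\tfrac{243}{64}\bigr)\ell_0^3x^2
\le8\ell_0^3x^2 .$$
By 4.2.1 and 4.1.2 we have $|\sigma_t|\le v/\sqrt{A\ell}$, so
$|\sigma(1,\theta)-\sigma(0,\theta)|\le\frac87x$. Since $\gamma(0,\cdot)$ has
speed $\ell_0$,
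\begin{align*}
|c(1,\theta)-c(0,\theta)|
&\le|w(\sigma(1,\theta))|+\ell_0\,|\sigma(1,\theta)-\sigma(0,\theta)|\\
&\le2\ell_0x^{2/3}+\tfrac87\ell_0x\le3\ell_0x^{2/3}.\qed
\end{align*}
\end{demo}

The maximum distance bound of \cite{MM}, 3.5, assumes
$L<\min(2\sqrt{A\ell_0},\ell_0^{3/2})/8$, which implies $x<\frac14$. It bounds
the same displacement by $4(\ell_0^{3/4}A^{-1/4}+\ell_0^{1/4})\sqrt L$, which is
at least $4\ell_0\sqrt x$. So the corollary contains that bound and improves
its exponent from $1/2$ to $2/3$. In particular, convergence for
$\on{dist}_A$ implies convergence for the Fr\'echet distance.

\end{document}
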